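\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the extension theorem in Banach spaces]{A short proof of the extension theorem for higher fractional power operators in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the boundedly invertible generator of a uniformly bounded $C_0$-semigroup on a Banach space. Biswas and Stinga characterized $(-L)^s$ and its domain, for every noninteger $s>0$, by means of a second order and a higher order extension problem. We give a short real variable proof of their full theorem, starting from the definition of $(-L)^s$. Uniqueness is obtained by averaging the equation repeatedly along the semigroup, with no use of Bessel functions or of the holomorphic functional calculus. The boundary values and the subordination formulas are read off from two differentiation rules.
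\end{abstract}

\maketitle

\section{Introduction}

An extension problem recovers a fractional power of an operator from the boundary behavior of a solution to a differential equation in one more variable. Caffarelli and Silvestre \cite{CS} gave such a description of $(-\Delta)^s$ for $0<s<1$. Stinga and Torrea \cite{ST} wrote the solution in terms of the heat semigroup, and Gal\'e, Miana and Stinga \cite{GMS} carried this approach over to Banach spaces. If $L$ generates a uniformly bounded $C_0$-semigroup $\{e^{tL}\}_{t\geq0}$ on a Banach space $X$, the extension of $u\in X$ is
\begin{equation}\label{eq:U}
U(y)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/(4t)}e^{tL}u\,\frac{dt}{t^{1+s}},\qquad y>0.
\end{equation}
Let us write
$$\cL_\alpha=L+\tfrac{1-2\alpha}{y}\partial_y+\partial_{yy}.$$
For $0<s<1$ one has $\cL_sU=0$ and $U(0)=u$, and $\lim_{y\to0}y^{1-2s}\partial_yU$ is a multiple of $(-L)^su$ when $u\in D(L)$. Meichsner and Seifert \cite{MS} identified the domain of this limit with $D((-L)^s)$ and proved that the bounded solution is unique.

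Biswas and Stinga \cite{BS} treated all noninteger $s>0$. The purpose of this paper is to give a shorter and more elementary proof of their main result, which reads as follows.

\begin{thm}[Biswas--Stinga {\cite[Theorem~1.1]{BS}}]\label{thm:main}
Suppose that $L$ generates a uniformly bounded $C_0$-semigroup on a Banach space $X$ and that $0\in\rho(L)$. Let $s=n+\sigma$, where $n\geq0$ is an integer and $0<\sigma<1$, and put
$$c_s=\frac{(-1)^{n+1}\Gamma(1-\sigma)}{4^{\sigma-1/2}\Gamma(s)}.$$
For $u\in X$, define $U$ by \eqref{eq:U}. All limits below are in the norm of $X$.
\begin{enumerate}[$(a)$]
\item The function $U$ is bounded, lies in $C^\infty((0,\infty);D(L^k))\cap C([0,\infty);X)$ for every $k\geq0$, and satisfies
$$\cL_\sigma^{n+1}U=0\quad\hbox{and}\quad\cL_sU=0\quad\hbox{for}~y>0,\qquad\lim_{y\to0}U(y)=u.$$
\item If $u\in D((-L)^s)$ and $f=(-L)^su$, then
\begin{equation}\label{eq:expansion}
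\begin{aligned}
U(y)-\sum_{k=0}^{n}\frac{y^{2k}\Gamma(s-k)}{4^kk!\Gamma(s)}L^ku
&=\frac{1}{\Gamma(s)}\int_0^\infty\bigg[e^{-y^2/(4t)}-\sum_{k=0}^{n}\frac{(-1)^ky^{2k}}{k!(4t)^k}\bigg]e^{tL}f\,\frac{dt}{t^{1-s}}\\
&=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty\bigg[e^{-r}-\sum_{k=0}^{n}\frac{(-r)^k}{k!}\bigg]e^{\frac{y^2}{4r}L}f\,\frac{dr}{r^{1+s}}.
\end{aligned}
\end{equation}
\item Each of the two limits
$$\lim_{y\to0}y^{1-2\sigma}\partial_y\cL_\sigma^nU(y),\qquad\lim_{y\to0}y^{1-2\sigma}\partial_y\big(\tfrac2y\partial_y\big)^nU(y)$$
exists if and only if $u\in D((-L)^s)$. Their values are then $c_sn!(-L)^su$ and $c_s(-L)^su$, respectively.
\item If $u\in D((-L)^s)$, then $U$ is the only classical solution of
\begin{equation}\label{eq:higher}
\begin{cases}
\cL_\sigma^{n+1}U=0&\hbox{for}~y>0\\
\lim_{y\to0}\cL_\sigma^mU=\frac{n!\,\Gamma(s-m)}{(n-m)!\,\Gamma(s)}L^mu&\hbox{for}~0\leq m\leq n\\
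\lim_{y\to0}y^{1-2\sigma}\partial_y\cL_\sigma^mU=0&\hbox{for}~0\leq m<n\\
\lim_{y\to0}y^{1-2\sigma}\partial_y\cL_\sigma^nU=c_sn!(-L)^su,
\end{cases}
\end{equation}
and also the only classical solution of
\begin{equation}\label{eq:second}
\begin{cases}
\cL_sU=0&\hbox{for}~y>0\\
\lim_{y\to0}\big(\frac2y\partial_y\big)^mU=\frac{\Gamma(s-m)}{\Gamma(s)}L^mu&\hbox{for}~0\leq m\leq n\\
\lim_{y\to0}y^{1-2\sigma}\partial_y\big(\frac2y\partial_y\big)^mU=0&\hbox{for}~0\leq m<n\\
\lim_{y\to0}y^{1-2\sigma}\partial_y\big(\frac2y\partial_y\big)^nU=c_s(-L)^su.
\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

We ask of a classical solution only that every function to which $\cL_\alpha$ is applied belong to $C^2((0,\infty);X)$ and take its values in $D(L)$, and that the derivatives in the initial conditions exist near $y=0$. This covers the classical solutions of \cite{BS}. Nothing is assumed as $y\to\infty$.

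The hardest part of the theorem is uniqueness. Since $L$ is unbounded, Gronwall's inequality does not apply. In fact, for $L=\Delta-I$ and $s=1/2$, \eqref{eq:second} is an ill-posed elliptic Cauchy problem. The proof in \cite[Section~4]{BS}, which follows \cite{MS}, replaces $-L$ by its Yosida approximations $A_\vep$ and solves the perturbed equation by variation of parameters with operator valued Bessel series. It then damps the solution by the semigroup generated by $-A_\vep^{1/2}$, shows that $A_\vep^{1/2}$ is a sectorial approximation of $(-L)^{1/2}$, and passes to the limit with the holomorphic functional calculus.

We replace all of this by one estimate. Averaging $e^{tL}$ over $0\leq t\leq h$ turns $L$ into a difference quotient, whose norm is of order $1/h$. We average the equation $k$ times and integrate twice after each average. For a solution with zero data, the averages cost a factor $(C/h)^k$ and the integrations gain a factor $(k!)^{-2}$. On the other hand, the $k$-fold average converges to the solution itself if $kh\to0$. The choice $h=k^{-3/2}$ then shows that the solution vanishes. The argument works for $\cL_\alpha$ with any $\alpha>0$, so it applies directly to the equation in \eqref{eq:second}.

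The rest of the theorem is a computation of derivatives in the variable $x=y^2/4$. Each of the first $n$ derivatives lowers the order of the extension by one, and the next one turns the extension of order $\sigma$ into the extension of order $1-\sigma$. The initial conditions follow by setting $x=0$, and \eqref{eq:expansion} is Taylor's formula. All values of $s$ are handled at once. Apart from the definition of $(-L)^s$, we use only the basic semigroup facts listed in Section~\ref{sec:powers}.

Higher powers had been studied before \cite{BS} by Roncal and Stinga \cite{RS} and by Musina and Nazarov \cite{MN} in Hilbert spaces, by Yang \cite{Yang} and by Cora and Musina \cite{CM} for the Laplacian, and by Goodman and Spector \cite{GS}, who also consider bounded semigroups on Banach spaces. Several of our steps come from the earlier work. The verification of the equation through its kernel, and the regularization by $e^{-\vep t}$ in Lemma~\ref{lem:reflection}, follow \cite{ST,GMS}. For scalar $L$, our two differentiation rules are classical identities for the Macdonald function, used in \cite{MS} and \cite[Section~3]{MN}. The passage from $\sigma$ to $1-\sigma$ corresponds to the conjugate equation of \cite{CS}. From \cite{BS} we take the identity \eqref{eq:iterates}, the commutation argument for the converse in $(c)$, and the reduction of uniqueness for \eqref{eq:higher} to order two.

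Uniqueness for abstract Cauchy problems is an old subject; see \cite{Lyubich} for Laplace transform methods and \cite{DG} for singular equations in Hilbert spaces. Integrating the equation twice is how bounded operators are treated in \cite{MS,BS}, and iterated averages over short intervals are a standard tool in the theory of quasi-analytic classes \cite[Section~1.3]{Hormander}. To our knowledge, these two devices have not been combined before for the extension equation.

Section~\ref{sec:powers} recalls the definition of $(-L)^s$. The differentiation rules are proved in Section~\ref{sec:formula} and uniqueness in Section~\ref{sec:uniqueness}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Fractional powers of generators}\label{sec:powers}

From now on $L$, $s$, $n$ and $\sigma$ are as in Theorem~\ref{thm:main}, and $\|e^{tL}\|\leq M$ for $t\geq0$. The spaces $D(L^k)$ carry their graph norms. We use the following standard facts \cite[Chapter~1]{Pazy}. The operator $L$ is closed and densely defined, $\partial_te^{tL}v=Le^{tL}v=e^{tL}Lv$ for $v\in D(L)$, and
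\begin{equation}\label{eq:resolvent}
(\lambda I-L)^{-1}v=\int_0^\infty e^{-\lambda t}e^{tL}v\,dt,\qquad\lambda>0,~v\in X.
\end{equation}
By \eqref{eq:resolvent} and $0\in\rho(L)$, we have $\|(\lambda I-L)^{-1}\|\leq C/(1+\lambda)$ for all $\lambda\geq0$.

Negative powers are defined by Balakrishnan's formula \cite{Balakrishnan,MSbook}:
\begin{equation}\label{eq:definition}
(-L)^{-\sigma}=\frac{\sin(\pi\sigma)}{\pi}\int_0^\infty\lambda^{-\sigma}(\lambda I-L)^{-1}\,d\lambda,\qquad(-L)^{-s}=(-L)^{-n}(-L)^{-\sigma}.
\end{equation}
The operator $(-L)^{-s}$ is bounded and injective, and it commutes with $e^{tL}$. Its inverse is $(-L)^s$, and its range is $D((-L)^s)$. In particular, if $u=(-L)^{-s}f$, then
\begin{equation}\label{eq:Lnu}
u\in D(L^n)\qquad\hbox{and}\qquad L^nu=(-1)^n(-L)^{-\sigma}f.
\end{equation}

For $\vep>0$, let $J_\vep$ be the first expression in \eqref{eq:definition} with $L-\vep I$ in place of $L$. By dominated convergence, $J_\vep\to(-L)^{-\sigma}$ in norm as $\vep\to0$. Inserting \eqref{eq:resolvent} and using $\int_0^\infty\lambda^{-\sigma}e^{-\lambda\tau}\,d\lambda=\Gamma(1-\sigma)\tau^{\sigma-1}$ and $\Gamma(\sigma)\Gamma(1-\sigma)=\pi/\sin(\pi\sigma)$, we get the familiar formula
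\begin{equation}\label{eq:J}
J_\vep f=\frac{1}{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-1}e^{-\vep\tau}e^{\tau L}f\,d\tau,\qquad f\in X.
\end{equation}

\section{Derivatives of the subordination formula}\label{sec:formula}

We work in the variable $x=y^2/4$, and primes denote derivatives in $x$. By the chain rule,
\begin{equation}\label{eq:dictionary}
\tfrac2y\partial_y=\partial_x,\qquad y^{1-2\sigma}\partial_y=4^{1/2-\sigma}x^{1-\sigma}\partial_x,\qquad\cL_\alpha=L+x\partial_{xx}+(1-\alpha)\partial_x.
\end{equation}
For $\alpha>0$, $x>0$ and $v\in X$, set $k_\alpha(x,t)=x^\alpha t^{-1-\alpha}e^{-x/t}$ and
\begin{equation}\label{eq:G}
G_\alpha(x)v=\int_0^\infty k_\alpha(x,t)e^{tL}v\,dt=\int_0^\infty e^{-r}r^{\alpha-1}e^{(x/r)L}v\,dr,
\end{equation}
where we substituted $r=x/t$. Thus $U(y)=G_s(x)u/\Gamma(s)$.

\begin{lem}\label{lem:basic}
Let $\alpha>0$ and $v\in X$.
\begin{enumerate}[$(1)$]
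\item $\|G_\alpha(x)v\|\leq M\Gamma(\alpha)\|v\|$, and $G_\alpha(x)v\to\Gamma(\alpha)v$ as $x\to0$.
\item If $\alpha>1$ and $v\in D(L)$, then $G_\alpha'(x)v=G_{\alpha-1}(x)Lv$.
\item $G_\alpha v\in C^\infty((0,\infty);D(L^k))$ for every $k\geq0$, and $\cL_\alpha G_\alpha v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts $(1)$ and $(2)$ follow from the last integral in \eqref{eq:G} by dominated convergence, since $\partial_xe^{(x/r)L}v=r^{-1}e^{(x/r)L}Lv$ when $v\in D(L)$.

Every derivative of $k_\alpha$ is $O((1+t)^{-1-\alpha})$, locally uniformly in $x>0$. Hence $G_\alpha v\in C^\infty((0,\infty);X)$, and we may differentiate the first integral in \eqref{eq:G} under the integral sign. The kernel vanishes at $t=0$ and $t=\infty$, and
$$\partial_tk_\alpha=\Big(\frac{x}{t^2}-\frac{1+\alpha}{t}\Big)k_\alpha=x\partial_{xx}k_\alpha+(1-\alpha)\partial_xk_\alpha.$$
For $v\in D(L)$, an integration by parts therefore gives
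$$LG_\alpha v=\int_0^\infty k_\alpha\,\partial_te^{tL}v\,dt=-xG_\alpha''v-(1-\alpha)G_\alpha'v.$$
The right hand side is bounded in $v$ for fixed $x$, and $L$ is closed and densely defined. So for every $v\in X$ we have $G_\alpha(x)v\in D(L)$ and $\cL_\alpha G_\alpha v=0$. Writing this as $G_\alpha v=(-L)^{-1}\big(xG_\alpha''v+(1-\alpha)G_\alpha'v\big)$, we obtain smoothness with values in $D(L^k)$ by induction on $k$.
\end{proof}

The second differentiation rule is the one that produces the fractional power.

\begin{lem}\label{lem:reflection}
For every $f\in X$ and $x>0$,
$$G_\sigma'(x)(-L)^{-\sigma}f=-\int_0^\infty e^{-x/t}t^{\sigma-2}e^{tL}f\,dt=-x^{\sigma-1}G_{1-\sigma}(x)f.$$
\end{lem}

\begin{proof}
The second equality is \eqref{eq:G}. For the first, the substitution $r=x/t-x/T$ gives
$$\int_0^T(T-t)^{\sigma-1}k_\sigma(x,t)\,dt=e^{-x/T}T^{\sigma-1}\int_0^\infty e^{-r}r^{\sigma-1}\,dr=\Gamma(\sigma)e^{-x/T}T^{\sigma-1}.$$
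By \eqref{eq:J}, the semigroup law and Fubini's theorem, with $T=t+\tau$, it follows that
$$\int_0^\infty k_\sigma(x,t)e^{-\vep t}e^{tL}J_\vep f\,dt=\int_0^\infty e^{-x/T}T^{\sigma-1}e^{-\vep T}e^{TL}f\,dT.$$
Differentiate in $x$. The resulting kernels $\partial_xk_\sigma(x,t)$ and $-e^{-x/T}T^{\sigma-2}$ are both integrable on $(0,\infty)$, so we can let $\vep\to0$ by dominated convergence.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

In this section we need neither the invertibility of $L$ nor a bound on $e^{tL}$ for large $t$.

\begin{thm}\label{thm:uniqueness}
Let $L$ generate a $C_0$-semigroup on $X$ and let $\alpha>0$. Suppose that $W\in C^2((0,\infty);X)$ takes its values in $D(L)$ and satisfies
$$\begin{cases}
LW+xW''+(1-\alpha)W'=0&\hbox{for}~x>0\\
\lim_{x\to0}W(x)=\lim_{x\to0}x^{1-\alpha}W'(x)=0.
\end{cases}$$
Then $W=0$.
\end{thm}

\begin{proof}
Let $B=1+\sup_{0\leq t\leq1}\|e^{tL}\|$. For $0<h\leq1$, define the commuting bounded operators
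$$Q_hv=\frac1h\int_0^he^{tL}v\,dt,\qquad D_hv=\frac{e^{hL}v-v}{h}.$$
Then $Q_hL=D_h$ on $D(L)$, and $\|D_h\|\leq B/h$. Write the equation as $(x^{1-\alpha}W')'=-x^{-\alpha}LW$ and apply $Q_h^{k+1}$ to it. The functions $W_k=Q_h^kW$ satisfy
$$\big(x^{1-\alpha}W_{k+1}'\big)'=-x^{-\alpha}D_hW_k,\qquad k\geq0.$$
They have the same zero initial data as $W$, so two integrations give
\begin{equation}\label{eq:volterra}
\|W_{k+1}(x)\|\leq\frac Bh\int_0^x\xi^{\alpha-1}\int_0^\xi\eta^{-\alpha}\|W_k(\eta)\|\,d\eta\,d\xi.
\end{equation}
Fix $b>0$. As $x^{1-\alpha}W'$ is bounded on $(0,b]$ and $W(0)=0$, we have $\|W(x)\|\leq Cx^\alpha$ on $(0,b]$, where $C$ depends only on $W$, $\alpha$ and $b$. The double integral in \eqref{eq:volterra} sends $\eta^{\alpha+k}$ to $x^{\alpha+k+1}/[(k+1)(\alpha+k+1)]$. Hence, by induction,
\begin{equation}\label{eq:small}
\|Q_h^kW(x)\|\leq C\Big(\frac Bh\Big)^k\frac{x^{\alpha+k}}{(k!)^2},\qquad0<x\leq b,~k\geq0.
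\end{equation}

Now $Q_h^kv$ is the mean of $e^{(t_1+\cdots+t_k)L}v$ over the cube $[0,h]^k$. Thus \eqref{eq:small} and $k!\geq(k/e)^k$ imply, for $k\geq1$,
$$\|W(b)\|\leq\sup_{0\leq t\leq kh}\|e^{tL}W(b)-W(b)\|+Cb^\alpha\bigg(\frac{e^2Bb}{k^2h}\bigg)^k.$$
Take $h=k^{-3/2}$ and let $k\to\infty$. The first term tends to zero by strong continuity, because $kh\to0$. The second tends to zero because $k^2h\to\infty$. Therefore $W(b)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $V(x)=G_s(x)u/\Gamma(s)$, so that $U(y)=V(y^2/4)$. We pass between the two variables by \eqref{eq:dictionary}.

\smallskip
\noindent\emph{Part $(a)$.} Lemma~\ref{lem:basic} gives everything except the higher order equation. Differentiating $\cL_sV=0$ a total of $m$ times, we find $\cL_{s-m}V^{(m)}=0$. Since $\cL_\sigma=\cL_{s-m}+(n-m)\partial_x$, this means that $\cL_\sigma V^{(m)}=(n-m)V^{(m+1)}$. Consequently,
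\begin{equation}\label{eq:iterates}
\cL_\sigma^mV=\frac{n!}{(n-m)!}V^{(m)}\quad\hbox{for}~0\leq m\leq n,\qquad\cL_\sigma^{n+1}V=0.
\end{equation}

\smallskip
\noindent\emph{Part $(b)$.} Let $u=(-L)^{-s}f$. By \eqref{eq:Lnu} and Lemma~\ref{lem:basic}, for $0\leq m\leq n$,
\begin{equation}\label{eq:low}
V^{(m)}(x)=\frac{G_{s-m}(x)L^mu}{\Gamma(s)}\longrightarrow\frac{\Gamma(s-m)}{\Gamma(s)}L^mu\qquad\hbox{as}~x\to0.
\end{equation}
In particular, $V^{(n)}=(-1)^nG_\sigma(-L)^{-\sigma}f/\Gamma(s)$, and Lemma~\ref{lem:reflection} yields
\begin{equation}\label{eq:top}
V^{(n+1)}(x)=\frac{(-1)^{n+1}}{\Gamma(s)}x^{\sigma-1}G_{1-\sigma}(x)f=\frac{1}{\Gamma(s)}\int_0^\infty\partial_x^{n+1}\big(e^{-x/t}\big)e^{tL}f\,\frac{dt}{t^{1-s}}.
\end{equation}
The norm of the last integrand has integral at most $M\Gamma(1-\sigma)\|f\|x^{\sigma-1}$, which is integrable near $x=0$. We can therefore apply Taylor's formula with integral remainder to $V$ at $0$, and then Fubini's theorem:
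$$V(x)-\sum_{k=0}^n\frac{x^k\Gamma(s-k)}{k!\Gamma(s)}L^ku=\frac{1}{\Gamma(s)}\int_0^\infty\bigg[\int_0^x\frac{(x-\xi)^n}{n!}\partial_\xi^{n+1}\big(e^{-\xi/t}\big)\,d\xi\bigg]e^{tL}f\,\frac{dt}{t^{1-s}}.$$
The bracket is the Taylor remainder $e^{-x/t}-\sum_{k=0}^n(-x/t)^k/k!$. This is the first formula in \eqref{eq:expansion}, and the substitution $r=x/t$ gives the second.

\smallskip
\noindent\emph{Part $(c)$.} For $u\in X$, put $N_xu=4^{1/2-\sigma}x^{1-\sigma}V^{(n+1)}(x)$. By \eqref{eq:dictionary} and \eqref{eq:iterates}, the two expressions in $(c)$ are $n!N_xu$ and $N_xu$. By \eqref{eq:top} and Lemma~\ref{lem:basic}$(1)$, for every $f\in X$,
$$N_x(-L)^{-s}f=\frac{c_s}{\Gamma(1-\sigma)}G_{1-\sigma}(x)f\longrightarrow c_sf\qquad\hbox{as}~x\to0.$$
So both limits exist and have the stated values when $u\in D((-L)^s)$. Conversely, suppose that $N_xu\to g$. The bounded operator $(-L)^{-s}$ commutes with the semigroup, hence with $N_x$, and
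$$(-L)^{-s}g=\lim_{x\to0}N_x(-L)^{-s}u=c_su.$$
Since $c_s\neq0$, we conclude that $u\in D((-L)^s)$.

\smallskip
\noindent\emph{Part $(d)$.} The initial conditions in \eqref{eq:second} hold for $U$. Indeed, the first group is \eqref{eq:low}. The second group follows because, for $m<n$, $V^{(m+1)}$ is bounded and so $x^{1-\sigma}V^{(m+1)}\to0$. The last condition is part $(c)$. By \eqref{eq:iterates}, the initial conditions in \eqref{eq:higher} hold as well.

Let $W$ be the difference of two classical solutions of \eqref{eq:higher}, viewed as a function of $x$. For $0\leq m\leq n$, both $\cL_\sigma^mW$ and $x^{1-\sigma}(\cL_\sigma^mW)'$ tend to zero as $x\to0$. Theorem~\ref{thm:uniqueness} with $\alpha=\sigma$ shows that $\cL_\sigma^{m+1}W=0$ implies $\cL_\sigma^mW=0$. Descending from $m=n$ to $m=0$, we get $W=0$.

Finally, let $W$ be the difference of two classical solutions of \eqref{eq:second}. As $x\to0$, we have $W^{(m)}(x)\to0$ for $0\leq m\leq n$, and $W^{(n+1)}(x)=o(x^{\sigma-1})$. Applying the mean value inequality $n$ times gives $W'(x)=o(x^{s-1})$. Since $\cL_sW=0$, Theorem~\ref{thm:uniqueness} with $\alpha=s$ gives $W=0$.\qed

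\begin{thebibliography}{99}

\bibitem{Balakrishnan} A. V. Balakrishnan,
Fractional powers of closed operators and the semigroups generated by them,
\textit{Pacific J. Math.} \textbf{10} (1960), 419--437.

\bibitem{BS} A. Biswas and P. R. Stinga,
Sharp extension problem characterizations for higher fractional power operators in Banach spaces,
\textit{J. Funct. Anal.} \textbf{287} (2024). Numbering refers to arXiv:2309.12512.

\bibitem{CS} L. Caffarelli and L. Silvestre,
An extension problem related to the fractional Laplacian,
\textit{Comm. Partial Differential Equations} \textbf{32} (2007), 1245--1260.

\bibitem{CM} G. Cora and R. Musina,
The $s$-polyharmonic extension problem and higher-order fractional Laplacians,
\textit{J. Funct. Anal.} \textbf{283} (2022); arXiv:2106.11669.

\bibitem{DG} J. A. Donaldson and J. A. Goldstein,
Some remarks on uniqueness for a class of singular abstract Cauchy problems,
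\textit{Proc. Amer. Math. Soc.} \textbf{54} (1976), 149--153.

\bibitem{GMS} J. E. Gal\'e, P. J. Miana and P. R. Stinga,
Extension problem and fractional operators: semigroups and wave equations,
\textit{J. Evol. Equ.} \textbf{13} (2013), 343--368.

\bibitem{GS} J. Goodman and D. Spector,
Some remarks on boundary operators of Bessel extensions,
arXiv:1706.07169.

\bibitem{Hormander} L. H\"ormander,
\textit{The Analysis of Linear Partial Differential Operators I},
Springer, Berlin, 1983.

\bibitem{Lyubich} Yu. I. Lyubich,
The classical and local Laplace transformation in an abstract Cauchy problem,
\textit{Russian Math. Surveys} \textbf{21} (1966), no.~3, 1--52.

\bibitem{MSbook} C. Mart\'inez Carracedo and M. Sanz Alix,
\textit{The Theory of Fractional Powers of Operators},
North-Holland, Amsterdam, 2001.

\bibitem{MS} J. Meichsner and C. Seifert,
On the harmonic extension approach to fractional powers in Banach spaces,
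\textit{Fract. Calc. Appl. Anal.} \textbf{23} (2020); arXiv:1905.06779.

\bibitem{MN} R. Musina and A. I. Nazarov,
Fractional operators as traces of operator-valued curves,
\textit{J. Funct. Anal.} \textbf{287} (2024), 110443.

\bibitem{Pazy} A. Pazy,
\textit{Semigroups of Linear Operators and Applications to Partial Differential Equations},
Springer, New York, 1983.

\bibitem{RS} L. Roncal and P. R. Stinga,
Fractional Laplacian on the torus,
\textit{Commun. Contemp. Math.} \textbf{18} (2016), 1550033.

\bibitem{ST} P. R. Stinga and J. L. Torrea,
Extension problem and Harnack's inequality for some fractional operators,
\textit{Comm. Partial Differential Equations} \textbf{35} (2010), 2092--2122.

\bibitem{Yang} R. Yang,
On higher order extensions for the fractional Laplacian,
arXiv:1302.4413.

\end{thebibliography}

\end{document}
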